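\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{subsection}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Ha}{\mathcal{H}^{\mathrm{a}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Dim}{\operatorname{Dim}}
\newcommand{\Temp}{\operatorname{Temp}}
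\def\<{\langle}
\def\>{\rangle}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[subsection]
\newtheorem{rmk}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{thm}[Def]{Theorem}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}
\newtheorem{prob}[Def]{Problem}
\newtheorem{mainthm}{Theorem}

\begin{document}

\title[Faithful covers of Hecke algebras]{Faithful covers of Hecke algebras\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hemmer--Nakano theorem says that the $q$-Schur algebra is a quasi-hereditary 1-cover of the Hecke algebra of type A, over any field, once the quantum characteristic is at least four. We prove the corresponding theorem for all Weyl groups in good characteristic, and for all complex reflection groups $G(r,p,n)$ in characteristic prime to $p$: a 1-cover exists as soon as the parabolic subalgebras of rank at most two are semisimple. For Weyl groups, the role of the dual Specht modules is played by the cell modules. In particular, no separation condition is needed in type D.

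Over the complex numbers, such results come from rational Cherednik algebras and the monodromy of the Knizhnik--Zamolodchikov connection. Our replacement is a double affine Hecke algebra with a transcendental shift $\tau$ and Hecke parameter $q\tau^\kappa$. Its weight modules cover the affine Hecke algebra at $q$ in every characteristic. For Weyl groups, we show that filtering these modules by the norm of their weights recovers Lusztig's filtration by two-sided cells.
\end{abstract}

\maketitle

%=============================================
\section{Introduction}
%=============================================
\subsection{Faithful Quasi-Hereditary Covers}
Let $\cH$ be a finite-dimensional algebra over a field $k$, and let $\bS$ be a split quasi-hereditary algebra with an idempotent $e$ such that $e\bS e\cong\cH$. Following Rouquier \cite{Ro08}, we call $\bS$ an \emph{$i$-cover} of $\cH$ if the Schur functor induces isomorphisms
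\begin{equation}\label{eq:cover}
\Ext^j_\bS(M,N)\cong\Ext^j_\cH(eM,eN)\qquad(0\le j\le i)
\end{equation}
for all modules $M,N$ with a standard filtration. The case $i=1$ is the most useful one. It identifies the standardly filtered modules with an extension-closed category of $\cH$-modules, so that filtration multiplicities and Young modules are intrinsic to $\cH$.

Let $q\in k^\times$. The quantum characteristic $\ell$ is the least positive integer with $1+q+\dots+q^{\ell-1}=0$, or $\infty$ if there is none. Hemmer and Nakano \cite{HN04} proved that the $q$-Schur algebra is a 1-cover of $\cH_q(\Sigma_n)$ when $\ell\ge4$. The exact range in \eqref{eq:cover} was later found in \cite{FK11,FM19}. For $k=\CC$ and any complex reflection group, category $\cO$ of the rational Cherednik algebra \cite{GGOR03} is a 1-cover precisely when the following holds (see \cite[Lemmas 2.8 and 6.2]{RSVV16}):
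\begin{equation}\label{eq:rank2}
\textup{every parabolic subalgebra of rank at most two is semisimple.}
\end{equation}
The construction rests on the monodromy of a differential equation, so it says nothing about modular representations.

\begin{prob}\label{prob}
Does \eqref{eq:rank2} imply the existence of a 1-cover in positive characteristic?
\end{prob}

Quasi-hereditary covers in positive characteristic have been constructed for $G(r,1,n)$ in \cite{DJM98,W17,Bo22}, and for Weyl groups by Du, Parshall and Scott \cite{DPS}. As far as we know, 1-faithfulness outside type A has been proved only under separation conditions, which allow a reduction to type A. Lai, Nakano and Xiang treated type B in this way \cite{LNX22}. In the recent paper \cite{LNX26}, which is our starting point, they constructed 1-covers of the Hu algebras, and hence of the Hecke algebras of type $\mathrm D_{2m}$ when $\ell\ge5$ is odd or $\ell\ge4m$. They also proposed the cyclotomic Hecke algebras and the groups $G(d,d,dm)$ as further cases.

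We answer Problem~\ref{prob} for all Weyl groups and for the whole infinite family $G(r,p,n)$.

\subsection{Weyl Groups}
Let $W$ be a Weyl group, let $q=v^2$ with $v\in k^\times$, and let $J(W)$ be Lusztig's asymptotic ring. If the characteristic of $k$ is good for $W$, then $J(W)\otimes k$ is split semisimple, with simple modules indexed by $\Irr W$ (see \cite{GJ11}). Let $S_E$ be the pullback to $\cH_q(W)$ of the simple module $E$. These are the cell modules of Geck \cite{Ge07}, up to the automorphism that exchanges the two Kazhdan--Lusztig bases.

\begin{mainthm}[Section~\ref{sec:finite}]\label{thmA}
Let $W$ be a Weyl group and $k$ a field of good characteristic. Suppose that $\cH=\cH_q(W)$ satisfies \eqref{eq:rank2}.
\begin{enumerate}[\textup{(}a\textup{)}]
\item There is a partial order on $\Irr W$ such that
\[
\End_\cH(S_E)=k,\qquad \Hom_\cH(S_E,S_F)\ne0\Rightarrow E\le F,\qquad \Ext^1_\cH(S_E,S_F)\neq0\Rightarrow E<F.
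\]
\item The algebra $\cH$ has a 1-cover whose standard modules are sent to the $S_E$. In particular, the multiplicities in a filtration by cell modules do not depend on the filtration.
\end{enumerate}
\end{mainthm}

For irreducible $W$ of rank at least three, \eqref{eq:rank2} means $\ell\ge4$ in types A, D, E, and $\ell\ge5$ in types B, F. Part (a) says that the $S_E$ are dual Specht modules in the sense of \cite{LNX26}.

We deduce Theorem~\ref{thmA} from a result on the extended affine Hecke algebra $\Ha(q)$, which holds at bad primes as well. Let $\Ha_c$ be its subquotient attached to a two-sided cell $c$, regarded as a left module. Let $h_c$ be the neutral element of the nilpotent orbit attached to $c$.

\begin{mainthm}[Section~\ref{sec:affine}]\label{thmB}
Let $W$ be an irreducible Weyl group of rank at least three and let $k$ be any field. If $\cH_q(W)$ satisfies \eqref{eq:rank2}, then
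\[
\Hom_{\Ha(q)}(\Ha_{c'},\Ha_{c})=0\ \textup{ if }|h_{c'}|<|h_{c}|,\qquad
\Ext^1_{\Ha(q)}(\Ha_{c'},\Ha_{c})=0\ \textup{ if }|h_{c'}|\le|h_{c}|.
\]
\end{mainthm}

\subsection{The Groups $G(r,p,n)$}
Let $\cH_n(q,Q)$ be the Ariki--Koike algebra with parameters $q,Q_1,\dots,Q_r\in k^\times$. Suppose that $p\mid r$, that $\varepsilon\in k$ is a primitive $p$th root of unity, and that $Q_{l+r/p}=\varepsilon Q_l$ for $l\in\ZZ/r$. The Hecke algebra of $G(r,p,n)$ is the subalgebra fixed by $T_0\mapsto\varepsilon T_0$, $T_i\mapsto T_i$ $(i\geq1)$; see \cite{A95}.

Assign rank $m-1$ to $\cH_q(\Sigma_m)$ and rank $m$ to $\cH_m(q,Q)$. Let $\rho$ be the least rank of a non-semisimple algebra among these, for $m\le n$. Then \eqref{eq:rank2} reads $\rho\ge3$.

\begin{mainthm}[Section~\ref{sec:Grpn}]\label{thmC}
If $\rho\ge2$, then the Hecke algebra of $G(r,p,n)$ over $k$ has an explicit $(\rho-2)$-cover. In particular, if $\operatorname{char}k\ne2$ and $4\le\ell<\infty$, then for every $n$ the Hecke algebra of type $\mathrm D_n$ has an $(\ell-3)$-cover when $\ell$ is odd, and an $(\ell/2-1)$-cover when $\ell$ is even.
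\end{mainthm}

\begin{rmk}
Condition \eqref{eq:rank2} cannot be dropped, since Specht filtration multiplicities for symmetric groups are not well-defined in characteristics two and three \cite{HN04}. Our results do not cover the exceptional complex reflection groups that are not Weyl groups, or type $\mathrm F_4$ with unequal parameters.
\end{rmk}

\subsection{Double Affine Hecke Algebras}
We adjoin a variable $\tau$ to $k$ and consider a double affine Hecke algebra with shift $\tau$ and Hecke parameter $t=q\tau^\kappa$. Since $t$ is generic, this algebra has well-behaved standard modules, which are free over a regular commutative subalgebra. Its generic weight spaces, on the other hand, are modules over the affine Hecke algebra at the original parameter $q$. Faithfulness then becomes an estimate of codimension.

Several ingredients come from earlier work. The use of codimension follows \cite{RSVV16}. The alcove algebras of Section~\ref{sec:alcove} are versions of Webster's diagrammatic algebras \cite{W17} and of Liu's quiver double Hecke algebras \cite{Li22}. Generic weight spaces were used as an algebraic KZ functor in \cite{W19,Li22}, in characteristic zero. The algebra used for $G(r,1,n)$ is a form of the cyclotomic double affine Hecke algebra of \cite{BEF20}. The passage to $G(r,p,n)$ is by Clifford theory, as in \cite{LW}. The link between tempered modules and the asymptotic ring goes back to \cite{L87a,L89}; see also \cite{BK18}. The new points are the specialization $t=q\tau^\kappa$ in arbitrary characteristic, the comparison with cells in Theorem~\ref{thm:match}, and the descent from affine to finite Hecke algebras.

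%=============================================
\section{Faithfulness and Codimension}
%=============================================
This section contains the two homological lemmas that are used throughout.

\subsection{Schur Functors}
Let $\bS$ be either a finite-dimensional algebra, or an algebra that is finite over a central power series ring. Let $e\in\bS$ be an idempotent.

\begin{lem}\label{lem:schur}
Let $N$ be a finite-dimensional $\bS$-module. Suppose that $\Ext^i_\bS(L,N)=0$ for all $i<\rho$ and all simple $L$ with $eL=0$. Then $\Ext^i_\bS(M,N)\cong\Ext^i_{e\bS e}(eM,eN)$ for all $M$ and all $i\le\rho-2$.
\end{lem}
\begin{proof}
Let $I^\bullet$ be a minimal injective resolution of $N$. For $j<\rho$, no simple submodule of $I^j$ is killed by $e$. Hence $eI^j$ is injective and $I^j\cong\Hom_{e\bS e}(e\bS,eI^j)$. By adjunction, $\Hom(M,I^j)=\Hom(eM,eI^j)$ for $j<\rho$.
\end{proof}

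\subsection{A Vanishing Lemma}
Let $\HH$ be an algebra over a field $K$. Let $\sC\subseteq\HH$ be a polynomial or Laurent polynomial algebra in $n$ variables, filtered by degree. Consider the following condition:
\begin{equation}\label{eq:HC}
\parbox{0.85\textwidth}{$\HH$ is a free right $\sC$-module, and for each $u\in\HH$ there are a finite-dimensional subspace $F\subseteq \HH$ and a constant $b$ with $\sC_{\le j}\,u\subseteq F\,\sC_{\le bj+b}$ for all $j$.}
\end{equation}

\begin{lem}\label{lem:hartogs}
Assume \eqref{eq:HC}. Let $L$ be an $\HH$-module whose finitely generated $\sC$-submodules have Krull dimension at most $d$. Let $\Delta$ be an $\HH$-module that is free of finite rank over $\sC$. Then $\Ext^i_\HH(L,\Delta)=0$ for $i<n-d$.
\end{lem}
\begin{proof}
For $i<n-d$ we have $\Ext^i_\HH(\HH\otimes_\sC L,\Delta)=\Ext^i_\sC(L,\Delta)=0$, because $\sC$ is regular. The Krull dimension of a finitely generated $\sC$-module equals its degree of growth. So \eqref{eq:HC} shows that $\HH\otimes_\sC L$ satisfies the same hypothesis as $L$, and hence so does the kernel $L'$ of $\HH\otimes_\sC L\to L$. Since $\Ext^{i-1}_\HH(L',\Delta)$ maps onto $\Ext^i_\HH(L,\Delta)$, the lemma follows by induction on $i$.
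\end{proof}

%=============================================
\section{Alcove Algebras}\label{sec:alcove}
%=============================================
In this section, we define an algebra $\bT$ with an idempotent $e$ such that $e\bT e$ is an affine Hecke algebra.

\subsection{Definition}
We treat two settings together. Each has a lattice $\Lambda$ of rank $n$, a root system $\Phi\subset\Lambda$ with Weyl group $W$, and a decomposition of $\Lambda^\vee\otimes\mathbb R$ into alcoves.
\begin{enumerate}
\item[(W)] $\Phi$ is irreducible, $n\ge3$, and $\Lambda$ is the weight lattice. The alcoves are cut out by the hyperplanes $\<\alpha,x\>\in\ZZ$, and $A_0$ is the fundamental alcove.
\item[(C)] $\Lambda=\bigoplus_{i=1}^n\ZZ\epsilon_i$, and the simple roots are $\epsilon_{i+1}-\epsilon_i$. The alcoves are cut out by $x_i-x_j\in\ZZ$ and $x_i\in\ZZ$, and $A_0=\{0<x_1<\dots<x_n<1\}$.
\end{enumerate}
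Every alcove is uniquely of the form $w(x+A_0)$ with $w\in W$ and $x\in\Lambda^\vee$. Fix a $W$-invariant Euclidean norm. Let $\TT$ be the torus with character lattice $\Lambda$. Write $y^\lambda$ for the basis of $k[\Lambda]$, put $y_i=y^{\epsilon_i}$ in setting (C), and let
\[
\partial_\alpha=(1-y^\alpha)^{-1}(1-s_\alpha)\in\End_k(k[\Lambda]).
\]

Fix an integer $\kappa>0$. Each root $\alpha$ gives a \emph{barrier} $\<\alpha,x\>=\kappa$, with \emph{form} $y^\alpha-q$. In setting (C) we also fix integers $\vartheta_1,\dots,\vartheta_r$, and each pair $(i,l)$ gives a barrier $x_i=\vartheta_l$, with form $y_i-Q_l$. An alcove is \emph{above} a barrier if $\<\alpha,x\>>\kappa$, respectively $x_i>\vartheta_l$, on it. The components of the complement of the barriers are called \emph{regions}.

\begin{Def}\label{def:T}
Let $\bT$ be the $k$-linear category whose objects are the alcoves and whose morphisms are the operators on $k[\Lambda]$ generated by the following:
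\begin{enumerate}[\textup{(}T1\textup{)}]
\item multiplications by $k[\Lambda]$ on each alcove $A$, and $w:A\to wA$ for $w\in W$;
\item for adjacent alcoves, the \emph{crossing} $A\to A'$, which multiplies by the forms of those barriers that $A$ is above and $A'$ is not;
\item $\partial_\alpha:A\to A$, whenever $A$ has a wall on the hyperplane $\<\alpha,x\>=0$.
\end{enumerate}
\end{Def}

Alcoves in the same region are isomorphic. We regard $\bT$ as an algebra by keeping a large finite set of alcoves that meets every region. The subalgebra $k[\Lambda]^W$ is central. Choose an alcove $A_\infty$ that is above the barriers of all positive roots and above all barriers $x_i=\vartheta_l$. Let $e$ be its identity morphism.

For a finite-dimensional module $N$, write $N(A)$ for its value at $A$, and $N(A)_\nu$ for the generalized weight space at $\nu\in\TT$. We will often use that
\begin{equation}\label{eq:cross}
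N(A)_\nu\cong N(A')_\nu\quad\textup{unless a barrier whose form vanishes at $\nu$ separates $A$ from $A'$.}
\end{equation}

\subsection{A Basis Theorem}
The operators $\partial_\alpha$ and $k[\Lambda]$ generate the algebra $\mathcal N=\bigoplus_{w\in W}k[\Lambda]\partial_w$ of Demazure operators, which contains $W$. The next proof follows the residue construction of \cite{GKV97}.

\begin{lem}\label{lem:basis}
Each $\Hom_\bT(A,A')$ is a free left $k[\Lambda]$-module of rank $|W|$, with a basis defined over $\ZZ[q^{\pm1},Q_l^{\pm1}]$. The algebra $e\bT e$ is the affine Hecke algebra $\Ha(q)$, with Bernstein generators $y^\lambda$ and
\begin{equation}\label{eq:T}
T_\alpha=-1+(1-qy^\alpha)\partial_\alpha=y^\alpha\big(1+\partial_\alpha\circ(y^\alpha-q)\big)\qquad(\alpha\textup{ simple}).
\end{equation}
\end{lem}
\begin{proof}
We may assume that $A$ and $A'$ are dominant. First work over $\ZZ[q^{\pm1},Q_l^{\pm1}]$, where the forms are pairwise coprime. Let $g_w$ be the product of the forms of the barriers that $wA$ is above and $A'$ is not. Apply $w$, and then follow a generic segment from $wA$ to $A'$, inserting $\partial_\beta$ at each hyperplane $\<\beta,x\>=0$. Up to a unit, this gives a morphism
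\[
\psi_w=g_w\partial_w+(\textup{terms in }\partial_u\textup{ with }u<w).
\]

Let $E_A$ be the product of the forms of the barriers that $A$ is above. For every morphism $a:A\to A'$, both $a$ and $E_{A'}aE_A^{-1}$ lie in $\mathcal N$. It suffices to check this on generators, and for (T3) it holds because $E_A$ is $s_\alpha$-invariant. Write $a=\sum a_w\partial_w$, and let $w$ be maximal with $a_w\neq0$. Then $a_wE_{A'}/E_{wA}$ is a Laurent polynomial, so $g_w$ divides $a_w$. Subtracting a multiple of $\psi_w$ and using induction, we see that the $\psi_w$ span. They still span after specialization to $k$, and they are independent because $g_w\ne0$.

There is a path from $A_\infty$ to the hyperplane of a simple root $\alpha$ that crosses only the barrier of $\alpha$. Hence $T_\alpha\in e\bT e$. The operators \eqref{eq:T} define the faithful antispherical representation of $\Ha(q)$. For $A=A'=A_\infty$, the leading term of $T_w$ is a unit times $g_w\partial_w$, so the $T_w$ also form a basis.
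\end{proof}

\subsection{Dimension and Restriction}\label{sec:res}
For a finite-dimensional $\bT$-module $N\neq0$, let $\Dim N$ be the largest dimension of the recession cone of a region on which $N$ is nonzero. Counting lattice points gives
\begin{equation}\label{eq:growth}
\sum\nolimits_{|x|\le j}\dim N(x+A_0)=O(j^{\Dim N}).
\end{equation}

Let $\xi\in\Lambda^\vee$. The roots vanishing on $\xi$ and the barriers parallel to $\xi$ define an algebra $\bT_\xi$, as in Definition~\ref{def:T}, and Lemma~\ref{lem:basis} holds for it. For $s\gg0$, the translation $A\mapsto A+s\xi$ is a functor $\bT_\xi\to\bT$ that is the identity on operators. We write $\Res_\xi N$ for the pullback of $N$. It is nonzero if $\xi$ lies in the recession cone of a region on which $N$ is nonzero.

%=============================================
\section{Double Affine Hecke Algebras}
%=============================================
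In this section, we realize $\bT$-modules as weight modules over a double affine Hecke algebra. Let $K=k((\tau))$ in setting (W), and $K=k(\tau)$ in setting (C). Put
\[
t=q\tau^\kappa,\qquad Z_l=Q_l\tau^{\vartheta_l}.
\]
We write $Y^\lambda$ for the basis of a second copy of $K[\Lambda]$.

\subsection{Definition and PBW Bases}
For a simple root $a$, define $T_a=-1+(1-tY^a)(1-Y^a)^{-1}(1-s_a)$. Together with $K[\Lambda]$, these operators generate $\Ha(t)$.

In setting (W), let $\theta$ be the highest root and put $Y^{a_0}=\tau^{-1}Y^{-\theta}$. Let $s_{a_0}$ be the reflection $\omega\mapsto\omega\cdot\theta^\vee(Y^{a_0}(\omega))$ of $\TT(K)$, and define $T_{a_0}$ by the same formula. The reflections $s_a$, including $s_{a_0}$, generate $W^{\mathrm a}=\tau^{\Lambda^\vee}\rtimes W$. Let $\HH$ be the algebra generated by $K[\Lambda]$ and all the $T_a$.

This is Cherednik's algebra \cite{C05}. The $T_a$ generate the Hecke algebra of the Coxeter group $W^{\mathrm a}$, and $\{T_u\}_{u\in W^{\mathrm a}}$ is a basis of $\HH$ over $K[\Lambda]$ on either side. These facts hold in any characteristic, since the relations are defined over $\ZZ$ and $T_u$ is triangular with leading term $u$. Let $\sC\cong K[\Lambda^\vee]$ be the Bernstein subalgebra of the Hecke algebra of $W^{\mathrm a}$. Then
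\begin{equation}\label{eq:PBWW}
\HH=\sC\otimes\Ha(t)=\Ha(t)\otimes\sC.
\end{equation}
Moreover, $T_uY^\lambda$ is a combination of elements $Y^\mu T_{u'}$, with $u'\le u$ and $\mu$ in the convex hull of $W\lambda$. Hence \eqref{eq:HC} holds.

In setting (C), write $T_i=T_{\epsilon_{i+1}-\epsilon_i}$, and let $\pi$ be the automorphism of $K[\Lambda]$ with $\pi Y_i=Y_{i+1}\pi$ for $i<n$ and $\tau\pi Y_n=Y_1\pi$. Put
\[
F(Y)=\prod\nolimits_l(Y-Z_l),\qquad\delta=\pi^{-1}F(Y_1).
\]
Let $\HH$ be generated by the $T_i$, the $Y_i$, $\pi$ and $\delta$. It is graded, with $\pi$ in degree $1$, $\delta$ in degree $-1$, and the other generators in degree $0$. Define
\[
X_1=\pi T_{n-1}\cdots T_1,\quad X_{i+1}=tT_i^{-1}X_iT_i^{-1},\qquad
D_1=T_1^{-1}\cdots T_{n-1}^{-1}\delta,\quad D_{i+1}=t^{-1}T_iD_iT_i .
\]
Let $V$ be the span of the $Y_1^{b_1}\cdots Y_n^{b_n}T_w$ with $0\le b_i<r$ and $w\in\Sigma_n$.

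\begin{prop}[cf.\ \cite{BEF20}]\label{prop:PBW}
The $X_i$ commute, the $D_i$ commute, and
\[
\HH=K[X]\otimes V\otimes K[D]=K[D]\otimes V\otimes K[X].
\]
Condition \eqref{eq:HC} holds for $\sC=K[X]$.
\end{prop}
A proof valid in every characteristic is given in Appendix~\ref{app}.

\subsection{Weight Modules}
A \emph{weight module} is an $\HH$-module that is a direct sum of finite-dimensional generalized $Y$-weight spaces $N_\omega$, where $\omega=\nu\tau^x$ with $x\in\Lambda^\vee$ and $\nu$ in a finite subset of $\TT(k)$. We call $x$ the \emph{position} of $\omega$. The weight modules form a Serre subcategory $\cW$ of the category of $\HH$-modules. The next result explains the choice of $t$ and $Z_l$.

\begin{prop}\label{prop:equiv}
The category $\cW$ is equivalent to the category of finite-dimensional modules over $\bT_K=\bT\otimes K$ with weights in $\TT(k)$. Under this equivalence, $N(x+A_0)_\nu=N_{\nu\tau^x}$, and $y^\lambda$ acts on this space by $\tau^{-\<\lambda,x\>}Y^\lambda$.
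\end{prop}
\begin{proof}
We use the standard description of weight modules from \cite{DFO94}. An element of $\HH$ is a finite sum $\sum f_gg$, with $f_g$ rational and $g\in\tau^{\Lambda^\vee}\rtimes W$. Its \emph{component} from $\omega$ to $\omega'$ is $\sum_{g\omega=\omega'}f_gg$, an operator between the completed local rings at $\omega$ and $\omega'$. Over the algebra of functions of $Y$, the bimodule $\HH$ is torsion-free and is a union of sub-bimodules that are finite on each side. Since completion is flat, the completions of these sub-bimodules at $(\omega',\omega)$ are represented faithfully by components. Therefore weight modules are the modules over the category generated by the completed local rings and the components of the generators of $\HH$. The same description applies to $\bT_K$, with objects $(A,\nu)$.

By (T1), each $(A,\nu)$ is isomorphic, through a unique element of $W$, to an object $(x+A_0,\nu')$. We match $(x+A_0,\nu)$ with $\omega=\nu\tau^x$, identify the local rings by the stated rescaling, and compare generators.

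Each $a$ corresponds to a wall $\<\alpha,\cdot\>=j$ of $x+A_0$, where $\<\alpha,\cdot\>>j$ on the alcove and $Y^a=\tau^jy^\alpha$. Crossing this wall and then applying $s_\alpha$ leads to the object matched with $s_a\omega$. As $\alpha^\vee$ is primitive, $s_a\omega=\omega$ if and only if $Y^a(\omega)=1$.

Suppose that $Y^a(\omega)=1$. Then $j=0$, and $T_a+1$ is a unit times $\partial_\alpha$. The crossing followed by $s_\alpha$ is $1-(1-y^\alpha)\partial_\alpha$, so it gives nothing new.

Suppose that $Y^a(\omega)\ne1$. Then one component of $T_a$ is a regular function, and the other is a unit times $s_a\circ(Y^a-t)$. The function $Y^a-t=\tau^jy^\alpha-\tau^\kappa q$ is a unit if $j\ne\kappa$, and is a multiple of the form $y^\alpha-q$ if $j=\kappa$. So this component is the crossing (T2) followed by $s_\alpha$, up to a unit. When $j=0$, these operators also give the components of $\partial_\alpha$.

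In setting (C), $\pi$ crosses the wall where the last coordinate equals $x_n+1$, and then permutes the coordinates. Likewise $\delta$ crosses the wall where the first coordinate equals $x_1$. Its factor $F(Y_1)$ is a unit times $\prod_{\vartheta_l=x_1}(y_1-Q_l)$. These are the remaining crossings, so the two categories coincide.
\end{proof}

From now on we identify the two categories.

\begin{cor}\label{cor:hartogs}
Let $L\neq 0$ and $\Delta$ be weight modules, with $\Delta$ free of finite rank over $\sC$. Then $\Ext^i_\HH(L,\Delta)=0$ for $i<n-\Dim L$.
\end{cor}
\begin{proof}
Each element of $\HH$ changes the norm of a position by a bounded amount. By \eqref{eq:growth}, Lemma~\ref{lem:hartogs} applies with $d=\Dim L$.
\end{proof}

%=============================================
\section{1-Covers for Weyl Groups}
%=============================================
In this section, we work in setting (W) and prove Theorems~\ref{thmA} and~\ref{thmB}. Since $\Hom$ and $\Ext$ commute with field extension, we assume until Section~\ref{sec:finite} that $k$ is algebraically closed. We take $\kappa$ even, and so divisible that the point nearest to the origin in the closure of each region lies in $\Lambda^\vee$.

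\subsection{Cells and the Asymptotic Ring}
Let $\Ha$ be the Hecke algebra of $W\ltimes\Lambda$ over $\ZZ[v^{\pm1}]$. It has the normalized standard basis $\widetilde T_w$, with $\widetilde T_\lambda=y^\lambda$ for dominant $\lambda$, and the Kazhdan--Lusztig basis $C_w\in\widetilde T_w+\sum_{u<w}v\ZZ[v]\widetilde T_u$. Let $J=\bigoplus_cJ_c$ be the asymptotic ring, with basis $t_w$, and let $\phi_c:\Ha\to J_c[v^{\pm1}]$ be the components of Lusztig's homomorphism $\phi$. Write $c'\le c$ if $c'$ occurs in the based ideal generated by $c$.

Besides the standard properties of cells \cite[Chapter 14]{L03}, we use the following results.
\begin{enumerate}[\textup{(}L1\textup{)}]
\item The left module $\Ha_c$ is the pullback of $J_c[v^{\pm1}]$ along $\phi_c$, with $C_w$ corresponding to $\pm t_w$. The map $\phi_c$ is injective on $\Ha_c$, and it kills $C_w$ unless the cell of $w$ is $\ge c$ \cite{L87a}.
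\item The map $\phi$ extends to an isomorphism between the spaces of formal sums $\sum a_wC_w$ and $\sum a_wt_w$ in which $a_w\in\ZZ((v))$ tends to zero \cite[Theorem 2.8]{L87a}. The matrix entries of $\phi$ and $\phi^{-1}$ have poles of bounded order. (The matrix of $\phi$ is block triangular with respect to the cells, with diagonal blocks $v^{-a}(\pm1+O(v))$.)
\item The map $\phi_c$ sends central elements to central elements, and $J_c\otimes\CC$ is finite over a finitely generated central subalgebra \cite{L87b}.
\item Two-sided cells correspond to nilpotent orbits. Let $h_c\in\Lambda^\vee$ be the dominant neutral element of the orbit of $c$. For each simple $J_c\otimes\CC$-module $E$, there is $s\in\TT(\CC)$ such that $\phi_c^*E$ has central character $sv^{h_c}$ \cite{L89}.
\item The order on cells is the closure order on orbits \cite{B09}. Hence $c'<c$ implies $|h_{c'}|<|h_c|$, because the orbits are the Hesselink strata of the nilpotent cone \cite{He79}.
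\end{enumerate}
The algebra $J_c\otimes\CC$ has a positive definite trace form, so it has no nonzero nilpotent ideal. By (L3), its elements are therefore separated by its simple modules.

Put $m(c)=\kappa|h_c|/2$. By (L5), the cells with $m(c)\le m$ span an ideal $\Ha_{\le m}$. Define $\Ha_{<m}$ in the same way, so that
\[
\Ha_{\le m}/\Ha_{<m}=\bigoplus\nolimits_{m(c)=m}\Ha_c .
\]
We need an integral form of (L4).

\begin{lem}\label{lem:psi}
Let $h=h_c$, with stabilizer $W_h$. There is a ring homomorphism $\psi_c$ from $\ZZ[\Lambda]^{W_h}$ to the center of $J_c$ such that $\phi_c(z)=\psi_c(z(yv^h))$ for all $z\in\ZZ[\Lambda]^W$.
\end{lem}
\begin{proof}
By (L4), each polynomial relation among the $v$-coefficients of the functions $z(yv^h)$ is satisfied by the $v$-coefficients of the $\phi_c(z)$ on every simple module, and hence in $J_c$. It remains to see that the former coefficients generate $\ZZ[\Lambda]^{W_h}$. This ring is generated by the $W_h$-orbit sums of the fundamental weights $\varpi_i$, together with the $y^{-\varpi_i}$ for $\<\alpha_i,h\>>0$. These are the top coefficients obtained from the $W$-orbit sums of $\varpi_i$, and the bottom coefficients obtained from those of $-\varpi_i$.
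\end{proof}

Let $I_{\le m}$ and $I_{<m}$ be the ideals of $\bT$ generated by the alcoves $x+A_0$ with $|x|\le m$ and $|x|<m$, respectively.

\begin{lem}\label{lem:incl}
We have $eI_{\le m}e\subseteq\Ha_{\le m}$ for all $m$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:basis}, it suffices to work over $\ZZ[v^{\pm1}]$. By (L1), it then suffices to show that $eI_{\le m}e$ kills $M=\phi_c^*E\otimes\CC((v))$ whenever $m(c)>m$ and $E$ is a simple $J_c\otimes\CC$-module.

By (L2), the operators $C_w$ on $M$ are $v$-adically bounded, and hence so are the $\widetilde T_w$. Thus each weight $sv^h$ of $M$ satisfies
\begin{equation}\label{eq:casselman}
\<\lambda,h\>\ge0\quad\textup{for all dominant }\lambda.
\end{equation}
Put $N=\bT e\otimes_{e\bT e}M$, and suppose that $N(A)_\nu\ne0$. By (L4), $\nu=sv^h$ with $s\in\TT(\CC)$ and $h\in Wh_c$. If the form $y^\alpha-v^2$ vanishes at $\nu$, then $\<\alpha,h\>=2$, so the barrier of $\alpha$ passes through $x_0=\kappa h/2$.

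Let $x\in A$ be generic. By \eqref{eq:cross}, the $\nu$-weight space stays nonzero along the ray from $x_0$ through $x$. Choose $w\in W$ such that $w(x-x_0)$ is dominant. Then $w\nu$ is a weight of $eN=M$, and \eqref{eq:casselman} gives $(x-x_0,x_0)\ge0$. Hence $|x|\ge|x_0|=m(c)>m$ on the closure of $A$. So $I_{\le m}$ kills $N$.
\end{proof}

\subsection{Tempered Modules}
Fix a $W$-orbit in $\TT(k)$, with maximal ideal $\fm\subset K[\Lambda]^W$. A hat will denote extension of scalars to $K$ followed by $\fm$-adic completion. Let $m$ be the norm of an element of $\Lambda^\vee$. Put $\bT_m=\widehat\bT/\widehat I_{<m}$, let $f_m$ be the sum of the identity morphisms of the alcoves $x+A_0$ with $|x|=m$, and let $B_m=f_m\bT_mf_m$.

Let $\Temp_m$ be the category of finite-dimensional $\Ha(t)$-modules all of whose weights have the form $\nu\tau^x$, where $\nu$ lies in the fixed orbit, $|x|=m$, and $\<\lambda,x\>\ge0$ for all dominant $\lambda$.

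\begin{lem}\label{lem:temp}
\begin{enumerate}[\textup{(}a\textup{)}]
\item The functor $N\mapsto f_mN$ sends finite-dimensional $\bT_m$-modules to $\Temp_m$. It identifies $\Temp_m$ with the category of finite-dimensional $B_m$-modules.
\item For $M\in\Temp_m$, the module $\Delta(M):=\bT_mf_m\otimes_{B_m}M$ is $\HH\otimes_{\Ha(t)}M$. It is free over $\sC$, and $\dim e\Delta(M)=\dim M$.
\item The left $B_m$-module $f_m\bT_me$ is cyclic.
\end{enumerate}
\end{lem}
\begin{proof}
The space $f_mN$ is a sum of weight spaces over a $W$-stable set, so it is an $\Ha(t)$-module. Suppose that $|x|=m$ and $N(x+A_0)\neq0$. Let $x'$ be the point nearest to the origin in the closure of the region containing $x+A_0$. By the choice of $\kappa$, this region contains an alcove $x'+wA_0$, and so $N(w^{-1}x'+A_0)\ne0$. Therefore $|x'|\ge m$, and $x'=x$. It follows that $(x,a)\ge0$ for all $a\in A_0$. Hence $f_mN\in\Temp_m$.

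Conversely, let $M\in\Temp_m$. The weights of $\HH\otimes_{\Ha(t)}M$, with multiplicity, are the $u\omega$, where $\omega$ is a weight of $M$ and $u$ is minimal in $uW\subset W^{\mathrm a}$. On positions, the generators of $W^{\mathrm a}$ are the reflections in the walls of $-A_0$. So $\mu=-u^{-1}(0)$ is dominant, and it is nonzero if $u\ne1$. If $\omega$ has position $x$ and $u\neq1$, then
\[
|ux|=|x+\mu|>|x|=m.
\]
Thus $\HH\otimes_{\Ha(t)}M$ is a $\bT_m$-module, and applying $f_m$ returns $M$. The exact functor $f_m$ therefore has a fully faithful left adjoint. This proves (a) and identifies $\Delta(M)$, which is free over $\sC$ by \eqref{eq:PBWW}.

Let $b_j$ be the number of lattice points of norm at most $j$. By the description above, the number of weights of $\Delta(M)$ with such positions is asymptotic to $b_j\dim M$. It is also asymptotic to $b_j\dim e\Delta(M)$, since asymptotically all alcoves are isomorphic to $A_\infty$. This proves (b).

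Let $\nabla(M)$ be the direct sum of the duals of the weight spaces of $M^*\otimes_{\Ha(t)}\HH$. It has the same weights as $\Delta(M)$, and $\nabla$ is right adjoint to $f_m$. Hence
\[
\dim\Hom_{B_m}(f_m\bT_me,M)=\dim e\nabla(M)=\dim M .
\]
So $f_m\bT_me$ has the same head as $B_m$, which proves (c).
\end{proof}

The next lemma bounds $B_m$, which is defined through the parameter $t$, by cell modules at the parameter $q$.

\begin{lem}\label{lem:bound}
For all $j$, we have $\dim B_m/\fm^jB_m\le\sum_{m(c)=m}\dim\widehat{\Ha_c}/\fm^j\widehat{\Ha_c}$.
\end{lem}
\begin{proof}
Let $M=B_m/\fm^jB_m$. By Lemma~\ref{lem:temp}(a), it is a cyclic $\Ha(t)$-module in $\Temp_m$. The commuting operators $Y^{\varpi_i}$ have $\tau$-adically integral eigenvalues on $M$, so the $Y^\lambda$ with $\lambda$ dominant form a bounded set. Each $\widetilde T_w$ is a product of one of them with boundedly many factors $\widetilde T_s^{\pm1}$. Hence the $\widetilde T_w$ and the $C_w$ act boundedly.

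We apply (L2), with $v$ specialized to $v\tau^{\kappa/2}$. It shows that $M=\bigoplus_cM_c$ is the pullback of a cyclic $J\otimes K$-module on which $J$ acts boundedly.

Suppose that $M_c\neq0$, and put $h=h_c$ and $x_0=\kappa h/2$. The eigenvalues of $\psi_c$ on $M_c$ are given by points $s\in\TT(\overline K)$. These have valuation zero, because $J$ acts boundedly. By Lemma~\ref{lem:psi}, $sv^h\tau^{x_0}$ is conjugate to a weight of $M$. Hence $m(c)=|x_0|=m$.

Let $z\in K[\Lambda]^W$, regarded as a central element of $\bT_K$. On a weight space of position $x$, it acts by $z(Y\tau^{-x})$. These germs of functions form a $W$-invariant family on a finite union of $W$-orbits. Taking invariants commutes with completion, so some $z'\in K[\Lambda]^W$ agrees with all of them to any prescribed order. If that order is large enough, then $z$ acts on $M_c$ by
\[
z'(Y)=\psi_c\big(z'(yv^h\tau^{x_0})\big)=\psi_c\big(z(yv^h)\big).
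\]
The right-hand side is $\phi_c(z)$, computed at the parameter $q$. Thus $M_c$ is a cyclic $J_c\otimes K$-module killed by $\phi_c(\fm^j)$. The lemma now follows from (L1).
\end{proof}

\subsection{Matching the Two Filtrations}

\begin{thm}\label{thm:match}
For each norm $m$, we have $e\widehat I_{\le m}e=\widehat{\Ha_{\le m}}$, and there is an isomorphism of left modules
\[
e\bT_mf_m\cong\bigoplus\nolimits_{m(c)=m}\widehat{\Ha_c}.
\]
\end{thm}
\begin{proof}
We use descending induction on $m$. For large $m$, both ideals are the whole algebra. Suppose that they agree for a given $m$. By Lemmas~\ref{lem:temp}(c) and~\ref{lem:incl}, there are surjections
\[
e\bT_mf_m\twoheadrightarrow e\bT_mf_m\otimes_{B_m}f_m\bT_me\twoheadrightarrow
e\widehat I_{\le m}e/e\widehat I_{<m}e\twoheadrightarrow
\widehat{\Ha_{\le m}}/\widehat{\Ha_{<m}} .
\]
Modulo $\fm^j$, the first module is $e\Delta(B_m/\fm^jB_m)$. By Lemmas~\ref{lem:temp}(b) and~\ref{lem:bound}, its dimension is at most that of the last module modulo $\fm^j$. So the composite is bijective modulo $\fm^j$ for every $j$, and hence bijective. This gives the isomorphism. It also gives $e\widehat I_{<m}e=\widehat{\Ha_{<m}}$, which continues the induction.
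\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}\label{sec:affine}
Condition \eqref{eq:rank2} enters only through the following lemma.

\begin{lem}\label{lem:codimW}
Assume \eqref{eq:rank2}. If $L\neq0$ is a weight module with $eL=0$, then $\Dim L\le n-3$.
\end{lem}
\begin{proof}
Otherwise, there is $\xi$ with $\Res_\xi L\ne0$ such that the roots vanishing on $\xi$ form a system $\Phi_\xi$ of rank at most two. The module $\Res_\xi L$ is killed by the idempotent $e$ of $\bT_\xi$. So it suffices to show that $\bT_\xi$ has no nonzero finite-dimensional module $N$ with $eN=0$.

Since $\Phi$ is irreducible of rank at least three, $\Phi_\xi$ is not of type $\mathrm G_2$. By \eqref{eq:rank2}, we have $\ell\ge4$, and $\ell\ge5$ if $\Phi_\xi$ is of type $\mathrm B_2$.

\textbf{Case 1: $q\ne1$.} Suppose that $N(A)_\nu\neq0$, and let $\Psi=\{\alpha\in\Phi_\xi\mid y^\alpha(\nu)=q\}$. A primitive integral relation $\sum n_\alpha\alpha=0$ of minimal support in $\Psi$ has $\sum|n_\alpha|\le3$, or $\sum|n_\alpha|\le4$ in type $\mathrm B_2$. As $q^{\sum n_\alpha}=1$ and $q$ has order $\ell$, we get $\sum n_\alpha=0$. So the barriers of the roots in $\Psi$ have a common point. By \eqref{eq:cross}, we may move away from this point along a generic ray through $A$. It follows that $eN\ne0$.

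\textbf{Case 2: $q=1$.} Now $6$ is invertible in $k$. Suppose first that $\Phi_\xi=\{\pm\alpha\}$. On the region between the two barriers, the ideal generated by $e$ contains $y^\alpha-1$. It therefore also contains
\[
\partial_\alpha\circ(y^\alpha-1)-(y^{-\alpha}-1)\partial_\alpha=-(1+y^{-\alpha}),
\]
and hence the identity.

Suppose that $\Phi_\xi$ has rank two, with Weyl group $W_\xi$. By \eqref{eq:cross} and the rank one case, $e$ generates $\bT_\xi$ away from a subset of codimension two in $\TT/W_\xi$. Put $H=e\bT_\xi e=k[\Lambda]\rtimes W_\xi$ and $P_A=\Hom_{\bT_\xi}(A,A_\infty)$. The natural maps
\[
\Hom_{\bT_\xi}(A,A')\to\Hom_H(P_{A'},P_A)
\]
are then isomorphisms in codimension one. Both sides are reflexive over $k[\Lambda]^{W_\xi}$ by Lemma~\ref{lem:basis}, so the maps are isomorphisms. Finally, $P_A$ is free over $k[\Lambda]$ and $|W_\xi|$ is invertible, so $P_A$ is a projective $H$-module. Hence the identity of $A$ factors through a sum of copies of $A_\infty$.
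\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $M\in\Temp_m$, and let $L$ be simple with $eL=0$. By Corollary~\ref{cor:hartogs} and Lemma~\ref{lem:codimW}, $\Ext^i_\HH(L,\Delta(M))=0$ for $i\le2$. In these degrees, the $\Ext$ groups of the Serre subcategory $\cW$ embed in those of $\HH$. They agree with those of $\widehat\bT$, since injective hulls of simple $\widehat\bT$-modules are locally finite. Lemma~\ref{lem:schur} gives
\[
\Ext^i_{\widehat{\Ha}}(e\bT_{m'}f_{m'},e\Delta(M))\cong\Ext^i_{\widehat\bT}(\bT_{m'}f_{m'},\Delta(M))\qquad(i\le1).
\]

Let $m'\le m$, so that $\Delta(M)$ is a $\bT_{m'}$-module. The module $\bT_{m'}f_{m'}$ is projective over $\bT_{m'}$, and $\widehat I_{<m'}$ is generated by idempotents. So the right-hand side vanishes for $i=1$. For $i=0$ it equals $f_{m'}\Delta(M)$, which vanishes if $m'<m$.

Now take $M=B_m/\fm^jB_m$ and pass to the limit over $j$. This is harmless, since all the spaces involved are finite-dimensional. By Theorem~\ref{thm:match}, the groups in Theorem~\ref{thmB} vanish after completion at $\fm$. They are finitely generated over $k[\Lambda]^W$, and the orbit in $\TT(k)$ was arbitrary. Hence they vanish.
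\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}\label{sec:finite}
Let $\cH=\cH_q(W)\subset\Ha(q)$. For an affine cell $c$, let $\cH_c\subseteq\Ha_c$ be the span of the $C_w$ with $w\in c\cap W$. This is an $\cH$-submodule. It is the direct sum of the modules of the two-sided cells of $W$ that lie in $c$.

\begin{prop}\label{prop:finite}
Assume \eqref{eq:rank2}, and let $k$ be any field. Then $\Hom_\cH(\cH_{c'},\cH_c)=0$ if $m(c')<m(c)$, and $\Ext^1_\cH(\cH_{c'},\cH_c)=0$ if $m(c')\le m(c)$.
\end{prop}
\begin{proof}
By induction of cells \cite{Ge03}, $\Ha(q)\otimes_\cH\cH_{c'}$ is the based subquotient of $\Ha(q)$ with basis $C_{xu}$, where $u\in c'\cap W$ and $x$ is minimal in $xW$. So it has a finite filtration by left cell modules, each of which is a direct summand of some $\Ha_{c''}$ with $c''\le c'$. Theorem~\ref{thmB} and Frobenius reciprocity give
\begin{equation}\label{eq:fin}
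\Hom_\cH(\cH_{c'},\Ha_c)=0\ \textup{ if }m(c')<m(c),\qquad\Ext^1_\cH(\cH_{c'},\Ha_c)=0\ \textup{ if }m(c')\le m(c).
\end{equation}
The first assertion follows, since $\cH_c\subseteq\Ha_c$.

For the second, identify $\Ha_c$ with $J_c\otimes k$. Then $\cH_c$ becomes the subalgebra $J'$ spanned by the $t_w$ with $w\in c\cap W$. Let $1'$ be its identity, and put $U=1'(J_c\otimes k)$. This space is spanned by the $t_w$ whose right cell meets $W$. An element $g\in\cH$ acts on $U$ as left multiplication by $\phi_c(g)1'\in J'$. By the cyclic symmetry of the structure constants of $J$, the $t_w\in U$ with $w\notin W$ span a left $J'$-submodule. Hence $U$ is an $\cH$-submodule of $\Ha_c$ that has $\cH_c$ as a direct summand.

Write each $w\in W\ltimes\Lambda$ as $ux$, with $u\in W$ and $x$ minimal in $Wx$. Filtering by $x$ gives an ascending filtration of the left $\cH$-module $\Ha(q)$ by copies of $\cH$, in which $C_{ux}$ corresponds to $C_u$. If $ux\in c$, then the cell of $u$ is $\ge c$, and in case of equality $u$ and $ux$ lie in the same right cell. So $\Ha_c/U$ has an ascending filtration by direct summands of modules $\cH_{c''}$ with $c''>c$.

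If $m(c')\le m(c)$, the first assertion now gives $\Hom_\cH(\cH_{c'},\Ha_c/U)=0$. Hence $\Ext^1_\cH(\cH_{c'},U)$ embeds in $\Ext^1_\cH(\cH_{c'},\Ha_c)$, which is zero by \eqref{eq:fin}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
For (a), the K\"unneth formula reduces us to irreducible $W$. If the rank is at most two, then $\cH$ is semisimple and its cell modules are its simple modules. So assume that the rank is at least three.

Each $S_E$ is a direct summand of the module $\cH_c$ determined by its family, and we put $m(E)=m(c)$. Declare $E<F$ when $m(E)>m(F)$. By Proposition~\ref{prop:finite}, it remains to show that $\dim\Hom_\cH(S_E,S_F)=\delta_{EF}$ when $m(E)=m(F)$.

Deform $v$ to $v+z$ over $k[[z]]$. Since $\Ext^1_\cH(S_E,S_F)=0$, every homomorphism lifts to the deformed cell modules. So the dimension may be computed over $k((z))$. There the parameter is transcendental, and Lusztig's homomorphism onto the split semisimple algebra $J(W)\otimes k((z))$ is an isomorphism. This proves (a).

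For (b), let $\mathcal F$ be the category of $\cH$-modules filtered by the $S_E$. By (a), the standardization theorem of Dlab and Ringel \cite[Theorem 2]{DR92} applies. It provides an $\Ext$-projective generator $P$ of $\mathcal F$ such that $\bS=\End_\cH(P)^{\mathrm{op}}$ is quasi-hereditary, and $\Hom_\cH(P,-)$ is an exact equivalence from $\mathcal F$ onto the standardly filtered $\bS$-modules. The regular module lies in $\mathcal F$, so we may assume that it is a direct summand of $P$. The corresponding Schur functor is inverse to this equivalence. Hence $\bS$ is a 1-cover.
\end{proof}

%=============================================
\section{Faithful Covers for $G(r,p,n)$}
%=============================================
In this section, we work in setting (C), over an arbitrary field $k$. Choose $\kappa$ and the $\vartheta_l$ so that
\begin{equation}\label{eq:adm}
Z_l\ne t^jZ_{l'}\qquad(l\ne l',\ |j|<n).
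\end{equation}
By \cite{A94,AK94}, the Ariki--Koike algebra $\sA=\Ha(t)/(F(Y_1))$ is then split semisimple, and $V$ maps isomorphically onto it. Its simple modules are indexed by the $r$-multipartitions of $n$, and the eigenvalues of the $Y_i$ on them have the form $t^jZ_l$.

\subsection{The Schur Algebra}
\begin{Def}
Let $\bS=\bS_n$ be the quotient of $\bT$ by the ideal generated by the regions on which $x_1+\dots+x_n$ is unbounded below.
\end{Def}

This is a form of Webster's diagrammatic Cherednik algebra. For those algebras, Propositions~\ref{prop:hw} and~\ref{prop:eSe} go back to \cite{W17,Bo22}. We give proofs through $\HH$, because we need to know the standard modules as $\HH$-modules.

Let $\nu$ be a weight of a finite-dimensional $\bS$-module over some extension field. Join $i$ and $j$ when $\nu_i=q^{\pm1}\nu_j$. Each connected component must contain an index $i$ with $\nu_i\in\{Q_1,\dots,Q_r\}$. Otherwise, \eqref{eq:cross} would allow us to move its coordinates to $-\infty$. So only finitely many weights occur, and all lie in $\TT(k)$. Since $\bS$ is finite over $k[\Lambda]^W$, it is finite-dimensional.

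Grade weight modules by the sum of the coordinates of the position. Then $\cO:=\bS_K$-mod is the category of weight modules whose grading is bounded below.

Let $E$ be a simple $\sA$-module. As $Y_1\cdots Y_n$ is central, $E$ lies in a single degree $d(E)$. Since $\pi\delta=F(Y_1)$, Proposition~\ref{prop:PBW} shows that
\[
\mathbb M=\HH\big/\sum\nolimits_i\HH D_i\cong K[X]\otimes\sA,\qquad
\mathbb M'=\HH\big/\sum\nolimits_iX_i\HH\cong\sA\otimes K[D]
\]
are an $(\HH,\sA)$-bimodule and an $(\sA,\HH)$-bimodule. Put $\Delta(E)=\mathbb M\otimes_\sA E$, and let $\nabla(E)$ be the graded dual of $E^*\otimes_\sA\mathbb M'$. Both lie in $\cO$, and $\Delta(E)$ is free over $K[X]$.

\begin{prop}\label{prop:hw}
The category $\cO$ is a highest weight category with standard modules $\Delta(E)$, where $E<E'$ if $d(E)>d(E')$. Its $\Ext$ groups agree with those of $\HH$. The algebra $\bS$ is split quasi-hereditary.
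\end{prop}
\begin{proof}
If $N\in\cO$ lies in degrees $\ge d$, then $N_d$ is an $\sA$-module. For $d(E)=d$, we have
\[
\Hom(\Delta(E),N)=\Hom_\sA(E,N_d),\qquad\Hom(N,\nabla(E))=\Hom_\sA(N_d,E).
\]
So the simple objects are the heads $L(E)$ of the $\Delta(E)$, and $\End L(E)=K$. Among modules in degrees $\ge d(E)$, the modules $\Delta(E)$ and $\nabla(E)$ are the projective cover and the injective hull of $L(E)$. Their other composition factors have smaller labels.

By Proposition~\ref{prop:PBW}, $\Ext^i_\HH(\mathbb M,\nabla(E))=\Ext^i_{K[D]}(K,\nabla(E))=0$ for $i>0$. Every $\Delta(E')$ is a direct summand of $\mathbb M$, so $\Ext^i_\HH(\Delta(E'),\nabla(E))=0$ for $i>0$. In particular, $\Ext^2_\cO(\Delta(E'),\nabla(E))=0$.

These are the hypotheses of \cite[Theorem 3.2.1]{BGS96}, which shows that $\cO$ is a highest weight category. The groups $\Ext_\cO$ and $\Ext_\HH$ now agree on all pairs $(\Delta(E'),\nabla(E))$. Each of the two families generates $D^b(\cO)$, so the groups agree in general.

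Finally, $K/k$ is purely transcendental, so simple $\bS$-modules remain simple over $K$. Hence the simple, projective and standard modules are defined over $k$, and the highest weight structure descends.
\end{proof}

\subsection{The Schur Functor}
\begin{prop}\label{prop:eSe}
We have $e\bS e\cong\cH_n(q,Q)$.
\end{prop}
\begin{proof}
Starting from $A_\infty$, move $x_1$ far to the left and back again. The resulting morphism is $\prod_l(y_1-Q_l)$, and it vanishes in $\bS$. By Lemma~\ref{lem:basis}, $e\bS e$ is a quotient of $\cH_n(q,Q)$, which has dimension $r^nn!$.

The recession cone of a region is stable under $\xi\mapsto(\min(\xi_i,0))_i$. So the regions that survive in $\bS$ have recession cones in the positive orthant. For $N\in\cO$, it follows that
\[
\dim N_{\le j}=\dim(eN)\,j^n/n!+O(j^{n-1}).
\]
Comparing with the Hilbert series of $K[X]\otimes E$, we get $\dim e\Delta(E)=\dim e\nabla(E)=\dim E$. By Brauer--Humphreys reciprocity, $\dim e\bS e=\sum_E(\dim E)^2=r^nn!$.
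\end{proof}

\begin{lem}\label{lem:codimC}
If $0\ne L\in\cO$ and $eL=0$, then $\Dim L\le n-\rho$.
\end{lem}
\begin{proof}
If $\cH_m(q,Q)$ is semisimple, then it has one simple module for each $r$-multipartition of $m$ \cite{DJM98}, and so does $\bS_m$. In that case, no nonzero $\bS_m$-module is killed by $e$.

Put $d=\Dim L$, so that $d<n$. Choose a generic lattice point $\xi$ in a $d$-dimensional recession cone of a region on which $L$ is nonzero. Then $\xi$ has $n_0\geq 0$ zero coordinates, and $d$ distinct positive coordinates with multiplicities $n_1,\dots,n_d$. Thus
\[
n-d=n_0+\sum\nolimits_{j\ge1}(n_j-1)>0.
\]
The regions of $\bT_\xi$ are products of regions for these groups of coordinates. The factor of size $n_0$ has all its barriers, while the others have only the barriers of roots. By the maximality of $d$, the module $\Res_\xi L$ is supported on products of regions that are bounded in the first factor, and bounded modulo simultaneous translation in each of the others.

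Suppose that $n_0>0$. Fixing regions in the other factors, we obtain a nonzero $\bS_{n_0}$-module killed by $e$. Hence $\cH_{n_0}(q,Q)$ is not semisimple, and $n-d\ge n_0\ge\rho$.

Otherwise, $m=n_j>1$ for some $j\ge1$. We obtain a nonzero module $N$ in $m$ variables, for the barriers of roots alone, that is supported on regions bounded modulo translation. Choose a weight $\nu$ of $N$, and add barriers $x_i=0$ with forms $y_i-\nu_1$. Every generator of the new category is a morphism of the old one, so $N$ is a module over the new category. Put
\[
N'(A)=\ker\Big(\prod\nolimits_{i:\ x_i>0\textup{ on }A}(y_i-\nu_1):N(A)\to N(A)\Big).
\]
These subspaces are stable under (T1)--(T3). The module $N'$ is nonzero on some alcove with all $x_i>0$, and it vanishes when all $x_i<0$. So $N'$ is a nonzero module over the Schur algebra with $r=1$, and $eN'=0$. Hence $\cH_q(\Sigma_m)$ is not semisimple, and $n-d\ge m-1\ge\rho$.
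\end{proof}

\subsection{Proof of Theorem~\ref{thmC}}\label{sec:Grpn}
Let $L$ be simple with $eL=0$. By Corollary~\ref{cor:hartogs}, Proposition~\ref{prop:hw} and Lemma~\ref{lem:codimC}, $\Ext^i_\cO(L,\Delta(E))=0$ for $i<\rho$. This vanishing descends to $k$. By Lemma~\ref{lem:schur} and Proposition~\ref{prop:eSe}, $\bS$ is a $(\rho-2)$-cover of $\cH_n(q,Q)$. This settles the case $p=1$.

In general, choose $\vartheta_{l+r/p}=\vartheta_l$, with the values for different orbits far apart. Then \eqref{eq:adm} holds, since no power of $t$ is a nontrivial root of unity. The substitution $y_i\mapsto\varepsilon y_i$ defines an action of $\Gamma=\ZZ/p$ on $\bS$ that fixes every alcove. On $\HH$, it corresponds to $Y_i\mapsto\varepsilon Y_i$. We claim that $\bS^\Gamma$ is the required cover.

The algebra $e\bS^\Gamma e=\cH_n(q,Q)^\Gamma$ is the Hecke algebra of $G(r,p,n)$. Since $y_1$ is a unit with eigenvalue $\varepsilon$, taking invariants identifies $\Gamma$-equivariant $\bS$-modules with $\bS^\Gamma$-modules. The same holds for $e\bS e$. Let $\Ind$ be the left adjoint of forgetting equivariance. It is exact and preserves projective modules.

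The group $\Gamma$ preserves $d(E)$, so it permutes the standard modules. Let $b$ be the order of the stabilizer of $E$. Over $k$, the modules $\Ind L(E)$ and $\Ind\Delta(E)$ have the same endomorphism ring $k[g]/(g^b-c)$, for some $c\in k^\times$. In the seminormal form of $E$ \cite{AK94}, the matrix entries of the $T_i$ depend only on ratios of eigenvalues of the $Y_j$. So the stabilizer acts on $E$ by permuting a basis. Hence $c$ is a $b$th power in $k(\tau)$, and therefore in $k$.

It follows that $\Ind\Delta(E)$ is a direct sum of $b$ modules whose heads are absolutely simple and pairwise non-isomorphic. Applying $\Ind$ to the standard filtrations of the projective $\bS$-modules, we see that $\bS^\Gamma$ is split quasi-hereditary, with these summands as standard modules. Since $p$ is invertible in $k$, equivariant $\Ext$ groups are the $\Gamma$-invariants of ordinary ones. So $\bS^\Gamma$ inherits \eqref{eq:cover} for $i=\rho-2$.

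In type D, we have $r=p=2$ and $Q=(1,-1)$. The algebra $\cH_q(\Sigma_m)$ is semisimple for $m<\ell$. By \cite{A94}, $\cH_m(q,Q)$ is semisimple for $m<\ell$ if $\ell$ is odd, and for $m\le\ell/2$ if $\ell$ is even. For $\ell\ge4$, this gives $\rho\ge\ell-1$ and $\rho\ge\ell/2+1$, respectively.\qed

\appendix
%=============================================
\section{Technical proofs}\label{app}
%=============================================
\subsection{Proof of Proposition~\ref{prop:PBW}}
Both $\sigma=\pi$ and $\sigma=\delta^{-1}$ satisfy
\[
\sigma T_i=T_{i+1}\sigma\quad(i\le n-2),\qquad\sigma^2T_{n-1}=T_1\sigma^2 .
\]
For $\delta^{-1}$, this uses that $F(Y_1)F(Y_2)$ commutes with $T_1$. These are the relations of the extended affine Hecke algebra of $GL_n$. By its Bernstein presentation, the $X_i$ commute, and $\pi$ and the $T_i$ generate $K[X]\cH_t(\Sigma_n)=\cH_t(\Sigma_n)K[X]$. The same holds for $\delta$ and the $D_i$.

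Filter $\HH$ by giving $T_i$ weight $0$, $Y_i$ weight $2$, and $\pi,\delta$ weight $r$. The Bernstein relations give
\begin{equation}\label{eq:rel}
\pi\delta=F(Y_1),\qquad\delta\pi=F(\tau Y_n),\qquad\delta T_1\pi=\pi T_{n-1}\delta+g,
\end{equation}
where $g\in K[Y]$ has degree at most $r$.

\emph{Spanning.} Let $H=K[Y]\cH_t(\Sigma_n)$, and let $H'$ be generated by $T_2,\dots,T_{n-1}$. Then $\cH_t(\Sigma_n)=H'+H'T_1H'$. Elements of $K[Y]$ and of $H'$ can be moved to the left past $\delta$, and to the right past $\pi$. So \eqref{eq:rel} gives
\[
\delta H\pi\subseteq H\pi H\delta H+H,
\]
without increase of weight. By induction, every word is a combination of terms $X^ahD^c$, with $h\in H$, of no larger weight.

By the Ariki--Koike basis theorem with all parameters zero, $H=V+HY_1^rH$, and this is compatible with the grading by $Y$-degree. Now $Y_1^r$ equals $\pi\delta$ plus terms of lower $Y$-degree. By induction on the $Y$-degree, the part of $\HH$ of weight at most $j$ is spanned by the monomials $X^aY^bT_wD^c$, with all $b_i<r$, of weight at most $j$. The generating function of these monomials by weight is
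\begin{equation}\label{eq:series}
n!\left(\frac{1-s^{2r}}{(1-s^2)(1-s^r)^2}\right)^n=n!\left(\frac{1+s^r}{(1-s^2)(1-s^r)}\right)^n .
\end{equation}

\emph{Independence.} The group $\ZZ^n\rtimes\Sigma_n$ acts simply transitively on the alcoves. Let $u$ be an element with translation part $\mu$. A generic segment from $A_0$ to $uA_0$ crosses each hyperplane at most once, and it crosses exactly $\sum|\mu_i|$ of the hyperplanes $x_i\in\ZZ$. It therefore gives a reduced expression for $u$ in the $s_i$ and $\pi^{\pm1}$, with $\sum|\mu_i|$ letters $\pi^{\pm1}$.

Replace $s_i$ by $T_i$, and $\pi^{-1}$ by $\delta$. The resulting element of $\HH$ has weight at most $r\sum|\mu_i|$. It equals a nonzero rational function times $u$, plus terms of smaller length. These elements are linearly independent over $K[Y]$, and their products with the monomials in $Y$ are counted by the right-hand side of \eqref{eq:series}. So the spanning set above is a basis.

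The opposite decomposition is proved in the same way, using $\delta\pi=F(\tau Y_n)$ and the subalgebra generated by $T_1,\dots,T_{n-2}$.

\emph{Condition \eqref{eq:HC}.} Let $u\in\HH$ be homogeneous of degree $d$ and of weight at most $j$. A monomial $D^cY^bT_wX^{a'}$ that occurs in $X^au$ satisfies
\[
|a'|-|c|=|a|+d,\qquad r(|a'|+|c|)\le r|a|+j .
\]
So $|c|$ and $|a'|-|a|$ are bounded independently of $a$, as required.\qed

\end{document}
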